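\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title{Balanced Functions and Integral Bases for Weil Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Every discriminant form $D$ gives rise to a \emph{Weil representation} $\rho_{D}$ of the double cover $\operatorname{Mp}_{2}(\mathbb{Z})$ of $\operatorname{SL}_{2}(\mathbb{Z})$, a finite instance of the construction in \cite{We}. It acts on the space $\mathbb{C}[D]$ of functions on $D$, one generator by a Fourier transform and the other by multiplication with a Gaussian. The normalization of the Fourier transform puts $\sqrt{|D|}$ in the denominators of the matrices, and L. Candelori asked whether a change of basis can turn all the matrix entries into algebraic integers.

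Zemel showed that this is always possible, and this is the main theorem of \cite{Ze}. His construction is an induction along isotropic subgroups, which requires formulae for the action on several families of vectors, and which ends with the classification of the anisotropic forms. For the forms of odd prime order, the even part of $\rho_{D}$ had been treated by Wang \cite{Wa}, while the odd part needs a delicate analysis of a Vandermonde system. The even part was later realized over a quadratic ring in \cite{CP}.

There is also a standard abstract argument. By the congruence property of $\rho_{D}$ its image is finite, so it preserves a lattice over a ring of integers, and by the finiteness of the class number this lattice becomes free over some extension. Besides resting on these two theorems, the argument exhibits no basis and does not keep the field of coefficients.

\smallskip

This paper gives a short and elementary proof of Zemel's theorem, in which one closed formula provides the basis for every $D$ (Theorem \ref{main} below). If $D$ is cyclic of order $n$ and $q=e^{2\pi i/n}$, then the basis consists of the functions
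\[x\mapsto\frac{(q^{x}-1)(q^{x}-q)\cdots(q^{x}-q^{m-1})}{\sqrt{(q^{m}-1)(q^{m}-q)\cdots(q^{m}-q^{m-1})}},\qquad 0\leq m<n.\]
In general one takes products of these along any decomposition of $D$ into cyclic groups, orthogonal or not. In particular, the basis is independent of the quadratic form. The proof has no case distinctions, and uses neither isotropic subgroups, nor a classification of forms, nor the finiteness of the image of $\rho_{D}$. Rescaling the basis vectors then removes the square roots, and places the entries in $\mathbb{Z}[e^{2\pi i/N}]$, where $N$ is the level of $D$ (Theorem \ref{cyclo}).

The idea is as follows. The functions with integral values form a ring, and so do the integral combinations of characters. Up to scalars, the Fourier transform interchanges these two rings, and therefore it preserves a third ring $\Lambda$ lying halfway between them. The $q$-binomial theorem writes the Fourier kernel as a sum of exactly $|D|$ products of elements of $\Lambda$, and this yields a basis for $\Lambda$. Finally, the Gauss sums weighted by elements of $\Lambda$ form a finitely generated module that is closed under multiplication. They are thus algebraic integers, which forces the Gaussian to preserve $\Lambda$.

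\smallskip

Several ingredients have precedents. When $D$ has exponent 2, our $\Lambda$ is the scalar extension of the balanced Barnes--Wall lattice of Nebe, Rains, and Sloane \cite{NRS}, from which we borrow the adjective. For prime order it is a self-dual Hopf order of the kind classified by Tate and Oort \cite{TO}. Products of Newton type, divided by powers of $1-e^{2\pi i/p}$, serve as integral bases for the $\operatorname{SO}(3)$ quantum representations of prime level $p$ in the work of Gilmer and Masbaum \cite{GM}, which continues \cite{GMW}. Lemma \ref{Newton} is classical, and amounts to the triangular decomposition of a Vandermonde matrix. Such a decomposition, with different nodes, also appears in \cite{Ze}, where the idea is attributed to E. de-Shalit. The proofs below do not depend on any of these papers.

\smallskip

There are 3 sections. Section \ref{Bal} recalls the Weil representation and defines $\Lambda$, Section \ref{Basis} constructs the basis and proves the main theorem, and Section \ref{Desc} carries out the descent to the cyclotomic field.

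\section{Weil Representations and Balanced Functions \label{Bal}}

Throughout, $D$ is a \emph{discriminant form}: a finite Abelian group with a quadratic form $\gamma\mapsto\frac{\gamma^{2}}{2}\in\mathbb{Q}/\mathbb{Z}$, whose bilinear form $(\gamma,\delta)=\frac{(\gamma+\delta)^{2}}{2}-\frac{\gamma^{2}}{2}-\frac{\delta^{2}}{2}$ is non-degenerate. We write $\e(x):=e^{2\pi ix}$, and denote by $\Zb\subseteq\mathbb{C}$ the ring of all algebraic integers.

We regard $\mathbb{C}[D]$ as the algebra of complex functions on $D$ with the \emph{pointwise} product, so that the standard basis vector $\mathfrak{e}_{\beta}$ is the indicator function of $\beta\in D$. By non-degeneracy, the characters of $D$ are the functions $\chi_{\beta}(\gamma):=\e\big((\gamma,\beta)\big)$ with $\beta\in D$. For $f\in\mathbb{C}[D]$ set
\[I(f):=\frac{1}{\sqrt{|D|}}\sum_{\gamma\in D}f(\gamma)\qquad\text{and}\qquad(\F f)(\delta):=\frac{1}{\sqrt{|D|}}\sum_{\gamma\in D}\e\big(-(\gamma,\delta)\big)f(\gamma).\]
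The orthogonality of characters gives
\begin{equation}
\F\mathfrak{e}_{\beta}=\chi_{-\beta}\big/\sqrt{|D|}\qquad\text{and}\qquad\F\chi_{\beta}=\sqrt{|D|}\,\mathfrak{e}_{\beta}, \label{swap}
\end{equation}
so that $\F^{4}$ is the identity. We also have the usual convolution formula
\begin{equation}
\F(f*h)=\F f\cdot\F h,\qquad\text{where}\qquad(f*h)(\sigma):=\frac{1}{\sqrt{|D|}}\sum_{\gamma+\delta=\sigma}f(\gamma)h(\delta). \label{conv}
\end{equation}
Let $g(\gamma):=\e\big(\frac{\gamma^{2}}{2}\big)$ be the Gaussian. The Weil representation is defined on the standard generators $T$ and $S$ of $\operatorname{Mp}_{2}(\mathbb{Z})$ by
\begin{equation}
\rho_{D}(T)f=gf\qquad\text{and}\qquad\rho_{D}(S)f=\e(-\operatorname{sgn}D/8)\,\F f, \label{Weil}
\end{equation}
where the signature $\operatorname{sgn}D\in\mathbb{Z}/8\mathbb{Z}$ is given by Milgram's formula $I(g)=\e(\operatorname{sgn}D/8)$.

\smallskip

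Let $E$ be the $\Zb$-span of the $\mathfrak{e}_{\beta}$, and let $C$ be the $\Zb$-span of the $\chi_{\beta}$. Both are subrings of $\mathbb{C}[D]$. We call a function \emph{balanced} if it lies in
\[\Lambda_{c}:=cE\cap c^{-1}C\]
for some $c\in\mathbb{C}^{\times}$, and we define $\Lambda$ to be the $\Zb$-module of all finite sums of balanced functions.

\begin{lem}
We have $\F\Lambda=\Lambda$ and $I(\Lambda)\subseteq\Zb$, and $\Lambda$ is closed under products and convolutions. \label{ring}
\end{lem}

\begin{proof}
Take $c\in\mathbb{C}^{\times}$, and put $b:=\sqrt{|D|}/c$. Equation \eqref{swap} shows that $\F(cE)=b^{-1}C$ and $\F(c^{-1}C)=bE$. Hence $\F\Lambda_{c}=\Lambda_{b}$, and $\F\Lambda=\Lambda$. Similarly, $I(cE)=b^{-1}\Zb$ and $I(c^{-1}C)=b\Zb$. For $f\in\Lambda_{c}$ we thus get $I(f)^{2}\in b^{-1}\Zb\cdot b\Zb=\Zb$, so that $I(f)\in\Zb$, and this extends to $\Lambda$ by linearity. Since $E$ and $C$ are rings, we have $\Lambda_{c}\Lambda_{c'}\subseteq\Lambda_{cc'}$, so $\Lambda$ is closed under products. Closure under convolutions now follows from Equation \eqref{conv} and the equality $\F\Lambda=\Lambda$.
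\end{proof}

\section{An Explicit Integral Basis \label{Basis}}

The one calculation that we need is a form of the $q$-binomial theorem. We include its proof for completeness.

\begin{lem}
Let $q$ be a root of unity of order $n$, and for $0\leq k<n$ set $P_{k}(X):=\prod_{j=0}^{k-1}(X-q^{j})$. Then for all integers $x$ and $y$ we have
\[\frac{P_{k}(q^{y})}{P_{k}(q^{k})}\in\mathbb{Z}[q]\qquad\text{and}\qquad q^{xy}=\sum_{k=0}^{n-1}\frac{P_{k}(q^{y})P_{k}(q^{x})}{P_{k}(q^{k})}.\] \label{Newton}
\end{lem}

\begin{proof}
The denominators do not vanish since $k<n$, and we may assume that $0\leq y<n$. The quotient $b_{y,k}:=P_{k}(q^{y})/P_{k}(q^{k})$ is the Gaussian binomial coefficient $\prod_{j=0}^{k-1}\frac{q^{y-j}-1}{q^{k-j}-1}$. It equals 1 for $k=0$ and vanishes for $k>y$, and the equality $q^{y+1}-1=(q^{k}-1)+q^{k}(q^{y+1-k}-1)$ gives Pascal's rule $b_{y+1,k}=b_{y,k-1}+q^{k}b_{y,k}$ for $k\geq1$. As $XP_{k}=P_{k+1}+q^{k}P_{k}$, induction on $y$ shows that $b_{y,k}\in\mathbb{Z}[q]$ and that $X^{y}=\sum_{k=0}^{y}b_{y,k}P_{k}(X)$. It remains to substitute $X=q^{x}$.
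\end{proof}

Write the group $D$ as a direct sum of cyclic subgroups, with generators $\gamma_{1},\ldots,\gamma_{r}$ of orders $n_{1},\ldots,n_{r}$. Let $x_{i}:D\to\mathbb{Z}/n_{i}\mathbb{Z}$ be the coordinates, so that $\gamma=\sum_{i}x_{i}(\gamma)\gamma_{i}$, and put $q_{i}:=\e(1/n_{i})$. From now on the index $m$ runs over the $|D|$ tuples of integers $(m_{1},\ldots,m_{r})$ with $0\leq m_{i}<n_{i}$. We define
\begin{equation}
\mathfrak{p}_{m}(\gamma):=\prod_{i=1}^{r}\prod_{j=0}^{m_{i}-1}\big(q_{i}^{x_{i}(\gamma)}-q_{i}^{j}\big),\quad d_{m}:=\prod_{i=1}^{r}\prod_{j=0}^{m_{i}-1}\big(q_{i}^{m_{i}}-q_{i}^{j}\big),\quad\mathfrak{u}_{m}:=\frac{\mathfrak{p}_{m}}{\sqrt{d_{m}}}, \label{udef}
\end{equation}
with an arbitrary fixed choice of each square root.

\begin{prop}
The functions $\mathfrak{u}_{m}$ form a basis for $\mathbb{C}[D]$ over $\mathbb{C}$, and for $\Lambda$ over $\Zb$. Moreover, there are $\mathfrak{v}_{m}\in\Lambda$ such that for all $\gamma,\delta\in D$ and $f\in\mathbb{C}[D]$ we have
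\begin{equation}
\e\big(-(\gamma,\delta)\big)=\sum_{m}\mathfrak{v}_{m}(\gamma)\mathfrak{u}_{m}(\delta)\qquad\text{and}\qquad\F f=\sum_{m}I(\mathfrak{v}_{m}f)\,\mathfrak{u}_{m}. \label{kernel}
\end{equation} \label{free}
\end{prop}

\begin{proof}
Define homomorphisms $y_{i}:D\to\mathbb{Z}/n_{i}\mathbb{Z}$ by $q_{i}^{y_{i}(\gamma)}=\e\big(-(\gamma,\gamma_{i})\big)$, and let $\mathfrak{v}_{m}$ be obtained from the formula for $\mathfrak{u}_{m}$ by replacing each $x_{i}$ with $y_{i}$. Then $\e\big(-(\gamma,\delta)\big)=\prod_{i}q_{i}^{x_{i}(\delta)y_{i}(\gamma)}$, and expanding each factor by Lemma \ref{Newton} gives the first formula in Equation \eqref{kernel}. The second one follows by the definition of $\F$.

The function $\sqrt{d_{m}}\,\mathfrak{u}_{m}=\mathfrak{p}_{m}$ lies in $C$, being a polynomial over $\Zb$ in the characters $q_{i}^{x_{i}}$, and $\mathfrak{u}_{m}/\sqrt{d_{m}}=\mathfrak{p}_{m}/d_{m}$ lies in $E$ by Lemma \ref{Newton}. Hence $\mathfrak{u}_{m}$ is balanced, and for the same reasons so is $\mathfrak{v}_{m}$.

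As $\F$ is surjective, Equation \eqref{kernel} shows that the $|D|$ functions $\mathfrak{u}_{m}$ span $\mathbb{C}[D]$, so they are a basis for it. If $f\in\Lambda$, then the coefficients $I(\mathfrak{v}_{m}f)$ are in $\Zb$ by Lemma \ref{ring}. Therefore the $\mathfrak{u}_{m}$ span $\F\Lambda=\Lambda$ over $\Zb$.
\end{proof}

We now turn to the action of $T$.

\begin{prop}
Multiplication by $g$ takes $\Lambda$ into itself. \label{Gauss}
\end{prop}

\begin{proof}
Consider the $\Zb$-module $G:=\{I(gf)\mid f\in\Lambda\}\subseteq\mathbb{C}$, which is finitely generated by Proposition \ref{free}. The definition of the bilinear form and Equation \eqref{kernel} give
\[g(\gamma)g(\delta)=g(\gamma+\delta)\,\e\big(-(\gamma,\delta)\big)=g(\gamma+\delta)\sum_{m}\mathfrak{v}_{m}(\gamma)\mathfrak{u}_{m}(\delta).\]
Given $f$ and $h$ in $\Lambda$, we multiply by $f(\gamma)h(\delta)/|D|$ and sum over $\gamma$ and $\delta$, to obtain
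\[I(gf)\,I(gh)=I\Big(g\cdot\sum_{m}(\mathfrak{v}_{m}f)*(\mathfrak{u}_{m}h)\Big).\]
The sum over $m$ lies in $\Lambda$ by Lemma \ref{ring}, so $aG\subseteq G$ for every $a\in G$. Applying this inclusion to a finite set of generators of $G$ exhibits any non-zero $a\in G$ as an eigenvalue of a matrix over $\Zb$. Hence $G\subseteq\Zb$.

For $f\in\Lambda$, the coefficients in $\F(gf)=\sum_{m}I(g\mathfrak{v}_{m}f)\,\mathfrak{u}_{m}$ belong to $G$, and thus to $\Zb$. It follows that $\F(gf)\in\Lambda=\F\Lambda$, which means that $gf\in\Lambda$.
\end{proof}

Zemel's theorem, with our basis, is an immediate consequence.

\begin{thm}
For every discriminant form $D$ and every $M\in\operatorname{Mp}_{2}(\mathbb{Z})$, the entries of the matrix of $\rho_{D}(M)$ in the basis $\{\mathfrak{u}_{m}\}$ from Equation \eqref{udef} are algebraic integers. \label{main}
\end{thm}

\begin{proof}
The operators $\rho_{D}(S)$ and $\rho_{D}(T)$ from Equation \eqref{Weil} take $\Lambda$ into itself, by Lemma \ref{ring} and Proposition \ref{Gauss} respectively. Both have finite order, so the same holds for their inverses, and hence for every $\rho_{D}(M)$. By Proposition \ref{free}, this is the assertion.
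\end{proof}

\begin{rmk}
Neither $\Lambda$ nor the $\mathfrak{u}_{m}$ involve the quadratic form, so one basis serves all the discriminant forms on a given group. Translations and group automorphisms of $D$ preserve $E$ and $C$, and therefore they also act integrally in this basis.
\end{rmk}

\section{Descent to the Cyclotomic Field \label{Desc}}

Let $N$ be the \emph{level} of $D$, the least positive integer with $N\frac{\gamma^{2}}{2}=0$ for all $\gamma\in D$, and set $\zeta:=\e(1/N)$. Then $N$ annihilates the bilinear form, and by non-degeneracy also $D$. Since $\e(-\operatorname{sgn}D/8)/\sqrt{|D|}$ is the reciprocal of $\sum_{\gamma}g(\gamma)$, the matrices of $\rho_{D}$ in the basis $\{\mathfrak{e}_{\beta}\}$ have entries in $\mathbb{Q}(\zeta)$. We now supplement Theorem \ref{main} by showing that integrality can be achieved without leaving this field.

Suppose first that $D$ is a non-trivial $p$-group. Then $N>1$ divides $|D|^{2}$, so it is a power of $p$. We use the following standard facts (see, e.g., Chapters 1 and 2 of \cite{Was}): The ring of integers of $\mathbb{Q}(\zeta)$ is $\mathbb{Z}[\zeta]$, the element $\lambda:=1-\zeta$ generates a prime ideal in it, and if $\xi$ is a root of unity whose order $t>1$ divides $N$, then $1-\xi$ is a unit times $\lambda^{N/t}$. It follows that $d_{m}$ is a unit times $\lambda^{\nu_{m}}$, and we rescale accordingly:
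\begin{equation}
\nu_{m}:=\sum_{i=1}^{r}\frac{N}{n_{i}}\sum_{k=1}^{m_{i}}\gcd\{k,n_{i}\},\qquad\mathfrak{w}_{m}:=\frac{\mathfrak{p}_{m}}{\lambda^{\lfloor\nu_{m}/2\rfloor}}. \label{wdef}
\end{equation}

\begin{thm}
For every discriminant form $D$, of level $N$, the space $\mathbb{C}[D]$ has a basis of $\mathbb{Q}(\zeta)$-valued functions in which all the matrices of $\rho_{D}$ have entries in $\mathbb{Z}[\zeta]$. For a non-trivial $p$-group one can take the functions $\mathfrak{w}_{m}$ from Equation \eqref{wdef}, and in general the tensor product of these bases over the $p$-parts of $D$. \label{cyclo}
\end{thm}

\begin{proof}
The $p$-parts of $D$ are mutually orthogonal, their levels divide $N$, and Equation \eqref{Weil} identifies $\rho_{D}$ with the tensor product of their Weil representations. We may thus assume that $D$ is a non-trivial $p$-group.

Then $\mathfrak{w}_{m}=s_{m}\mathfrak{u}_{m}$, where $s_{m}^{2}=d_{m}/\lambda^{2\lfloor\nu_{m}/2\rfloor}$ is either a unit or $\lambda$ times a unit. An entry $z$ of the matrix of $\rho_{D}(M)$ in the basis $\{\mathfrak{w}_{m}\}$ lies in $\mathbb{Q}(\zeta)$, because the $\mathfrak{w}_{m}$ take their values in this field. By Theorem \ref{main} it has the form $as_{m}/s_{m'}$ with $a\in\Zb$. Therefore $\lambda z^{2}=a^{2}s_{m}^{2}\cdot\lambda/s_{m'}^{2}$ is an algebraic integer. The valuation of $z$ is thus at least $-\frac{1}{2}$ at the prime $(\lambda)$, and at least 0 at every other prime of $\mathbb{Z}[\zeta]$. As these valuations are integers, we conclude that $z\in\mathbb{Z}[\zeta]$.
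\end{proof}

For example, if $D$ has odd prime order $p$, which is the most laborious case in \cite{Ze}, then $N=p$ and $\nu_{m}=m$. The basis from Theorem \ref{cyclo} is then
\[\mathfrak{w}_{m}(x)=\frac{(\zeta^{x}-1)(\zeta^{x}-\zeta)\cdots(\zeta^{x}-\zeta^{m-1})}{(1-\zeta)^{\lfloor m/2\rfloor}},\qquad 0\leq m<p.\]
If $D=\{0,\gamma\}$ with $\frac{\gamma^{2}}{2}=\frac{1}{4}$, then $\mathfrak{w}_{0}=\mathfrak{e}_{0}+\mathfrak{e}_{\gamma}$ and $\mathfrak{w}_{1}=-(1+i)\mathfrak{e}_{\gamma}$, and $T$ and $S$ act by $\big(\begin{smallmatrix}1 & 0 \\ -i & i\end{smallmatrix}\big)$ and $\big(\begin{smallmatrix}1-i & -1 \\ -i & i-1\end{smallmatrix}\big)$ respectively.

\begin{thebibliography}{GMW}

\bibitem[CP]{CP} L. Candelori, Y. Patel, \emph{Minimal integral models for principal series Weil characters}, arXiv:2110.14556.

\bibitem[GM]{GM} P. M. Gilmer, G. Masbaum, \emph{Integral TQFT for a one-holed torus}, arXiv:0908.2796.

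\bibitem[GMW]{GMW} P. M. Gilmer, G. Masbaum, P. van Wamelen, \emph{Integral bases for TQFT modules and unimodular representations of mapping class groups}, Comment. Math. Helv. 79 (2004), 260--284.

\bibitem[NRS]{NRS} G. Nebe, E. M. Rains, N. J. A. Sloane, \emph{The invariants of the Clifford groups}, Des. Codes Cryptogr. 24 (2001), 99--121.

\bibitem[TO]{TO} J. Tate, F. Oort, \emph{Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 1--21.

\bibitem[Wa]{Wa} Y. Wang, \emph{On modular group representations associated to $\operatorname{SO}(p)_{2}$-TQFTs}, arXiv:1702.03798.

\bibitem[Was]{Was} L. C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Graduate Texts in Mathematics 83, Springer, 1997.

\bibitem[We]{We} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964), 143--211.

\bibitem[Ze]{Ze} S. Zemel, \emph{Integral bases and invariant vectors for Weil representations}, arXiv:2106.03247.

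\end{thebibliography}

\end{document}
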